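# A real Nullstellensatz over smooth noncommutative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nelson proved a real Nullstellensatz for finitely generated modules of rows over the free $*$-algebra. We extend it to free polynomials with coefficients in any finitely generated, formally smooth, archimedean $*$-algebra $B$, with an optional linear matrix inequality constraint. We also obtain an exact Positivstellensatz. In the presence of a free variable, finite-dimensional zeros suffice if and only if $B$ is residually finite-dimensional. Neither smoothness nor the archimedean condition can be omitted.

## 1. Introduction

Algebras are real and unital. A *representation* of a $*$-algebra $A$ is a unital $*$-homomorphism $\pi$ into the bounded operators on a real Hilbert space $H$.

Let $E=A^{1\times\ell}$, with basis $e_1,\dots,e_\ell$. A *point* is a pair $z=(\pi,v)$ with $v\in H^\ell$. We write $qv$ for $\pi(q)v$, and $h(z)=\langle hv,v\rangle$ for $h\in A^{\ell\times\ell}$. For submodules $J,K\subseteq E$, let $J^*K$ be the span of the matrices $j^*k$.

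A submodule $J$ is *real* if $\sum p_i^*p_i\in E^*J+J^*E$, with $p_i\in E$, forces all $p_i\in J$. The *real radical* of $I$ is the smallest real submodule containing $I$.

### Known results

Let $A=\mathbb R\langle x,x^*\rangle$, where $x=(x_1,\dots,x_g)$, and let $I\subseteq E$ be finitely generated. Nelson [N, Theorem 1.3] proved that $q$ lies in the real radical of $I$ if and only if $qv=0$ at every finite-dimensional point with $Iv=0$. The case $\ell=1$ is due to Cimprič, Helton, McCullough and Nelson [CHMN].

Helton, Klep and Nelson [HKN, Proposition 1.6 and Theorem 1.9] added a Positivstellensatz and a constraint $\pi(L)\succeq0$. Here
$$L=L_0+\sum_j(L_jx_j+L_j^{T}x_j^*),\qquad L_j\in\mathbb R^{\nu\times\nu},\quad L_0=L_0^T,$$
is a *linear pencil*. They call $J$ *$L$-real* if
$$\sum p_i^*p_i+\sum q_j^*Lq_j\in E^*J+J^*E\qquad(p_i\in E,\ q_j\in A^{\nu\times\ell})$$
forces the $p_i$ and the rows of the $Lq_j$ into $J$. For $L=1$ this is reality.

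Cimprič recently gave an algebraic proof of Nelson's theorem [C3, Theorem E]. He also treated commutative algebras [C1, C2] and certain algebras with polynomial identity [C3].

Exact sums-of-squares theorems without module constraints are known, by separate arguments, for:

- compact smooth curves [Sche];
- the Toeplitz algebra [SS];
- free and virtually free groups ([NT] and the references in [JKLM]);
- free products of free group algebras and finite-dimensional $C^*$-algebras [JKLM].

### The new result

We use three properties of a $*$-algebra $B$.

- $B$ is *smooth* if it is finitely generated and $\Omega=\ker(B\otimes B\to B)$ is a projective bimodule. For a finitely generated algebra this means that homomorphisms from $B$ lift along nilpotent extensions [CQ, KR].
- $B$ is *archimedean* if for every $b\in B$ some $c-b^*b$, with $c\in\mathbb R$, is a sum of hermitian squares. Then $\|b\|=\sup_\pi\|\pi(b)\|$ is finite.
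- An archimedean $B$ is *residually finite-dimensional* (RFD) if finite-dimensional representations give the same supremum for every $b$.

**Theorem 1.** *Let $B$ be smooth and archimedean, and let $A$ be the free product $B*\mathbb R\langle x,x^*\rangle$, with $g\ge0$. Let $I\subseteq E$ be a finitely generated submodule, $L$ a linear pencil, and $J$ the smallest $L$-real submodule containing $I$. Let $Z$ consist of the points with $Iv=0$ and $\pi(L)\succeq0$.*

*(a) A row $q\in E$ satisfies $qv=0$ on $Z$ if and only if $q\in J$.*

*(b) A symmetric $h\in A^{\ell\times\ell}$ satisfies $h(z)\ge0$ on $Z$ if and only if, for some finite families $p_i$ and $q_j$,*
$$h\in\sum p_i^*p_i+\sum q_j^*Lq_j+E^*J+J^*E .$$

*(c) If $B$ is RFD, then (a) and (b) hold with only the finite-dimensional points of $Z$. Conversely, if $g\geq1$ and this form of (a) holds for $L=1$ and all principal left ideals, then $B$ is RFD.*

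For $B=\mathbb R$ and $L=1$, parts (a) and (c), applied row by row, give Nelson's theorem. For $B=\mathbb R$ and general $L$ we recover the certificates of [HKN]. We do not claim the degree bounds or algorithms available in that case.

The following algebras are smooth and archimedean:

1. group algebras of finitely generated virtually free groups, such as $SL_2(\mathbb Z)$;
2. coordinate rings of smooth affine curves with compact real locus (archimedean by [Schm]);
3. finite-dimensional $C^*$-algebras;
4. Leavitt path algebras of finite graphs, including the algebraic Toeplitz and Cuntz algebras (these are universal localizations of path algebras);
5. finite free products of any of these.

The first three classes and their free products are RFD, by [Ch], induction from finite-index subgroups, and [EL]. The case $g=0$, $L=1$ already gives the following.

**Corollary 2.** *Nelson's theorem holds over the group algebra of every finitely generated virtually free group, with finite-dimensional orthogonal representations. Over any smooth archimedean $*$-algebra with a faithful representation, a symmetric matrix that is positive semidefinite in all representations is a sum of hermitian squares.*

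### Method

The proofs in [N, HKN] depend on leading terms of words, which a general smooth algebra does not have. We replace them by two homological finiteness results (§4) and by deformations of representations (§5).

Bound modules and their transposes are used as in Cohn [Co]. Deriving error bounds from Ekeland's principle is Ioffe's technique [Io]. Looking for states on submodules is in the spirit of [BSS]. The final compression in §7 is the familiar one from the free case.

## 2. Pairs and their zeros

In §§2–6, $B$ is smooth and archimedean, $E=B^{1\times\ell}$, and modules are left $B$-modules. An unadorned $\otimes$ is over $\mathbb R$. We abbreviate finitely generated and finitely presented to f.g. and f.p.

For a module $M$, let $M^*$ be the right module of symbols $m^*$, with $m^*b=(b^*m)^*$. Write $m^*n$ for $m^*\otimes n\in M^*\otimes_BM$. Let $S(M)$ be the subspace fixed by $m^*n\mapsto n^*m$. It is spanned by the squares $m^*m$.

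A *pair* is $(M,T)$, where $T\subseteq S(M)$ is a subspace.

- The pair is *finite* if $M$ is f.p. and $\dim T<\infty$.
- It is *real* if $\sum m_i^*m_i\in T$ forces all $m_i=0$.
- A *zero* of the pair is a $B$-linear map $\phi$ from $M$ to a representation such that $m^*n\mapsto\langle\phi n,\phi m\rangle$ vanishes on $T$.

A quotient of $M$ is always paired with the image of $T$. A submodule $K$ is paired with the preimage $T_K\subseteq S(K)$. If $(M,T)$ is real, so is $(K,T_K)$.

Concretely, let $M=E/I$, where the rows of a matrix $p$ generate $I$. Then $S(M)$ is the space of symmetric matrices modulo those of the form $a^*p+p^*a$. If the classes of matrices $\tau_i$ span $T$, the zeros are the points with $pv=0$ and all $\tau_i(z)=0$.

The main step is the following theorem, proved in §6.

**Theorem 3.** *Let $(M,T)$ be finite, let $J\subseteq M$ be a submodule whose quotient pair is real, and let $m\in M\setminus J$. Then some zero $\phi$ of $(M,T)$ has $\phi(m)\neq0$. If $B$ is RFD, it can be taken finite-dimensional.*

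**Lemma 4.** *Let $M$ be f.g. The common kernel of the zeros of $(M,T)$ is the kernel of a single zero. If the pair is real and $M\ne0$, this kernel is not $M$.*

*Proof.* Since $M$ has countable dimension, countably many zeros have the same common kernel as all zeros. Take their direct sum with small positive weights.

For the second claim let $u=\sum m_i^*m_i$, where the $m_i$ generate $M$, and let $\Sigma$ be the cone of sums of squares. As $B$ is archimedean, $u$ is an order unit for $\Sigma$. By reality $-u\notin\Sigma+T$. Hahn–Banach gives a functional that is nonnegative on $\Sigma+T$ and equals $1$ at $u$. The GNS construction turns it into a nonzero zero. ∎

## 3. Differential calculus

Choose generators $y_1,\dots,y_r$ of $B$ with $y_j^*=\sigma_jy_j$, where $\sigma_j=\pm1$. Put $db=b\otimes1-1\otimes b$.

The $dy_j$ generate $\Omega$. A splitting of $(B\otimes B)^r\to\Omega$ gives derivations $\partial_j:B\to B\otimes B$, for the outer bimodule structure, such that
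$$db=\sum_j(\partial_j'b)\,dy_j\,(\partial_j''b).\tag{1}$$
Here $\partial_jb=\partial_j'b\otimes\partial_j''b$, with a summation suppressed. Conversely, derivations satisfying (1) give a splitting.

Set $(a\otimes b)^*=b^*\otimes a^*$. The derivations $b\mapsto\sigma_j\partial_j(b^*)^*$ also satisfy (1). After averaging we may assume
$$\partial_j(b^*)=\sigma_j(\partial_jb)^*.\tag{2}$$
Entrywise application gives maps $\partial_j:E\to B\otimes E$ and $\partial_j:B^{\ell\times\ell}\to E^*\otimes E$.

Let $K\subseteq E$ be any submodule and $\rho:E\to K$ an $\mathbb R$-linear projection. Put
$$\theta_j(e)=\rho(y_je)-y_j\rho(e).$$
Then $\theta_j$ maps $E$ to $K$ and kills $K$. For $k=\sum b_ie_i\in K$, apply $a\otimes b\mapsto a\rho(be_i)$ to (1) for $b_i$, and sum over $i$. The result is
$$k=\sum_ib_i\rho(e_i)+\sum_j(\partial_j'k)\,\theta_j(\partial_j''k).\tag{3}$$

**Lemma 5.** *The map*
$$K\to E\oplus(B\otimes E/K)^r,\qquad k\mapsto(k,\partial_1k,\dots,\partial_rk),$$
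*is a split injection of modules. It therefore stays injective after tensoring with any right module.*

*Proof.* It is $B$-linear by the Leibniz rule, and (3) gives a left inverse. ∎

In particular $B$ is hereditary, so submodules of projective modules are projective. Hence f.g. submodules of f.p. modules are f.p., as are kernels of maps between f.p. modules.

## 4. Two finiteness results

For f.p. $M$ put $M^\vee=\operatorname{Hom}(M,B)$ and $M^\dagger=\operatorname{Ext}^1(M,B)$. Through the involution these are f.p. left modules. Call $M$ *bound* if $M^\vee=0$. We need three elementary facts.

- Quotients and extensions of bound modules are bound.
- $M^\dagger$ is bound. Indeed, for $M=E/I$ it is $\operatorname{coker}(E^\vee\to I^\vee)$, whose dual is $\ker(I\to E)=0$.
- $M$ is a direct sum of a bound module and a projective module. Indeed, generators of $M^\vee$ define a map $M\to B^n$ with projective image. Its kernel is a summand on which all functionals vanish.

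There is a natural projective resolution
$$0\to\Omega\otimes_BM\to B\otimes M\to M\to0,$$
and the $\partial_j$ embed $\Omega\otimes_BM$ naturally as a summand of $(B\otimes M)^r$. Pushing out along the $j$th coordinate gives a class
$$\iota_j(M)\in\operatorname{Ext}^1(M,B\otimes M)=M^\dagger\otimes M .$$
Let $c(M)\subseteq M$ be the smallest subspace such that all $\iota_j(M)$ lie in $M^\dagger\otimes c(M)$. Put $\kappa(M)=\dim c(M)<\infty$.

**Lemma 6.** *For f.p. modules the following hold.*

*(i) $\kappa$ is additive on direct sums, does not increase on passing to submodules, and vanishes only on projectives.*

*(ii) If $K\subseteq M$ is bound, then $\kappa(K)+\kappa(M/K)\le\kappa(M)$.*

*(iii) $\dim\operatorname{Tor}_1(N^*,M)\le r\,\kappa(N)\kappa(M)$.*

*Proof.* For $f:M\to N$, naturality gives $(1\otimes f)\iota_j(M)=(f^\dagger\otimes1)\iota_j(N)$. Thus $f(c(M))\subseteq c(N)$, with equality if $f^\dagger$ is injective. If $c(M)=0$, the resolution splits. This proves (i).

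If $K$ is bound, then $(M/K)^\dagger\to M^\dagger$ is injective. So $c(M)\to c(M/K)$ is onto, and its kernel contains $c(K)$. This proves (ii).

Finally,
$$\operatorname{Tor}_1(N^*,M)=\ker(N^*\otimes_B\Omega\otimes_BM\to N^*\otimes M)$$
embeds in $(N^*\otimes M)^r$. The $j$th coordinate is the connecting map of $\iota_j(M)$, so it takes values in $N^*\otimes c(M)$. By (2) we may apply the involution and exchange $M$ and $N$, so it also takes values in $c(N)^*\otimes M$. This proves (iii). ∎

By (iii), $K^*\otimes_BK\to M^*\otimes_BM$ has finite-dimensional kernel when $K\subseteq M$ is f.g. So *a f.g. submodule of a finite pair is again a finite pair.*

Call a submodule $K$ of a pair *regular* if $T_K=0$ and all f.g. submodules of $K$ are projective. A regular submodule is flat, and $0$ is regular.

**Proposition 7.** *Every submodule $K$ of a finite pair $(M,T)$ contains a f.g. submodule $K'$ such that $K/K'$ is regular in $M/K'$.*

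*Proof.* We repeatedly factor out f.g. submodules of $K$. First we arrange in this way that $T\to S(M/K)$ is injective. This property persists, and it gives $T_K=\ker(S(K)\to S(M))$. Put
$$\mu(M)=\kappa(M)+\kappa(M^\dagger),\qquad \gamma(M)=\dim\operatorname{Tor}_1(M^*,M)\le r\mu(M)^2 .$$
It suffices to show that, while $K$ is not regular, some step either lowers $\mu$, or raises $\gamma$ without raising $\mu$.

*Case 1: $K$ has a nonzero f.g. bound submodule $K_1$.* Then $\kappa(M/K_1)<\kappa(M)$, and $(M/K_1)^\dagger$ embeds in $M^\dagger$. So factoring out $K_1$ lowers $\mu$.

*Case 2: it has none.* Then all f.g. submodules of $K$ are projective. As $K$ is not regular, some f.g. $P\subseteq K$ has an element $0\neq h\in S(P)$ that vanishes in $S(M)$.

Regard $h$ as a self-dual map $P^\vee\to P$. Its image is projective, so its kernel is a summand. Replacing $P$ by a nonzero summand, we may therefore assume that $h$ is injective. Then $\operatorname{coker}h$ is bound, since its dual is $\ker h$.

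Let $M'=M/P$. As $P$ is flat, both maps
$$\operatorname{Tor}_1(M^*,M)\to\operatorname{Tor}_1(M^*,M')\to\operatorname{Tor}_1(M'^*,M')$$
are injective. The cokernel of the first is $\ker(M^*\otimes_BP\to M^*\otimes_BM)$. It contains the image of $h$, which is nonzero by flatness. Hence $\gamma(M')>\gamma(M)$.

To compare $\mu$, write $M=E/I$, with inclusion $p:I\to E$, and lift $P\subseteq M$ to $k:P\to E$. Since $h$ vanishes in $S(M)$, there is a map $a:I^\vee\to E$ with
$$khk^\vee=pa^\vee+ap^\vee .$$
We have $M^\dagger=I^\vee/p^\vee E^\vee$ and $M'^\dagger=(I^\vee\oplus P^\vee)/(p^\vee,k^\vee)E^\vee$. The displayed identity shows that the maps
$$M'^\dagger\xrightarrow{\ \alpha\ }M\oplus M^\dagger\xrightarrow{\ \beta\ }M',\qquad
\alpha(\varphi,\psi)=(a\varphi-kh\psi,\varphi),\quad \beta(e,\varphi)=e-a\varphi,$$
are well defined. Clearly $\beta$ is onto and $\beta\alpha=0$.

An element of $\ker\alpha$ has a representative $(0,\psi)$, and then $h\psi=0$. So $\alpha$ is injective. Modulo $\operatorname{im}\alpha$, each element of $\ker\beta$ has the form $(e,0)$ with $e\in P$. So $\ker\beta/\operatorname{im}\alpha$ is a quotient of $\operatorname{coker}h$.

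It follows that $\ker\beta$ is bound. Lemma 6 gives
$$\mu(M')\le\kappa(\ker\beta)+\kappa(M')\le\kappa(M\oplus M^\dagger)=\mu(M).\qquad∎$$

**Proposition 8.** *For a finite pair $(M,T)$ there is a finite-dimensional subspace $W\subseteq M$ with the following property. Every f.g. submodule $K$ splits as $K_0\oplus P$, where $P$ is projective, $K_0\subseteq B(K\cap W)$, and every element of $T_K$ has zero component in $P^*\otimes_BP$.*

*Proof.* Present the pair by $p$ and $\tau_i$ as in §2. Choose finite-dimensional subspaces $V\subseteq V'\subseteq E$ such that, for all $j$:

- $\partial_j$ maps the rows of $p$ into $B\otimes V$;
- $\partial_j\tau_i\in V^*\otimes E$ for all $i$;
- $\partial_jV\subseteq B\otimes V'$.

Let $\tilde W=\operatorname{span}(e_i)+V'+\sum_jy_jV'$, and let $W$ be its image in $M$.

Let $\tilde K\subseteq E$ be the preimage of $K$, and let $Q$ be the vector space $E/(\tilde K+V')$. The $\partial_j$ induce a module map $\Delta$ from $K$ to the free module $G=(B\otimes Q)^r$. Its image is projective, so $K=K_0\oplus P$ with $K_0=\ker\Delta$.

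Apply (3) to $\tilde K$, with a projection satisfying $\rho(\tilde W)\subseteq\tilde W$. This gives $K_0\subseteq B(K\cap W)$. Also $K\cap\bar V\subseteq K_0$, where $\bar V$ is the image of $V$ in $M$.

Let $h\in T_K$. It lifts to an identity
$$\sum_s k_s^*l_s=a^*p+p^*b+\tau,\qquad k_s,l_s\in\tilde K,\quad \tau\in\operatorname{span}(\tau_i).$$
Apply $\partial_j$ and project to $Q^*\otimes M$. The terms that survive are
$$\sum_s\partial_j(k_s^*)\,l_s=a^*\partial_jp .$$
The left side lies in $Q^*\otimes K$ and the right side in $Q^*\otimes\bar V$. So both lie in $Q^*\otimes K_0$.

By (2), the left side is, up to sign, the $j$th coordinate of $(\Delta^*\otimes1)h$. Hence $(\Delta^*\otimes\Delta)h=0$. Since $P$ and $G$ are flat, $P^*\otimes_BP\to G^*\otimes_BG$ is injective, and the last assertion follows. ∎

## 5. Deforming zeros

A *direction* at a point $(\pi,v)$ is $(Y,\eta)$, where $\eta\in H^\ell$ and $Y_1,\dots,Y_r$ are finite-rank operators with $Y_j^*=\sigma_jY_j$.

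**Lemma 9.** *For each direction there is an analytic curve of points $(\pi_t,v+t\eta)$, defined for small real $t$, with $\pi_0=\pi$ and*
$$\tfrac d{dt}\big|_{t=0}\,\pi_t(b)=\sum_j\pi(\partial_j'b)\,Y_j\,\pi(\partial_j''b).$$

*Proof.* Write $B=F/\mathfrak a$, with $F$ free on the $y_i$. Lift the $\partial_j$ to derivations $F\to F\otimes F$ satisfying (2). They map $\mathfrak a$ into $\mathfrak a\otimes F+F\otimes\mathfrak a$.

The polynomial differential equation
$$\dot X_i=\sum_j(\partial_j'y_i)(X)\,Y_j\,(\partial''_jy_i)(X),\qquad X_i(0)=\pi(y_i),$$
has a local analytic solution in the Banach space of tuples with $X_i^*=\sigma_iX_i$. For $f\in\mathfrak a$, every derivative of $f(X(t))$ is a sum of products, each containing a factor $f_1(X(t))$ with $f_1\in\mathfrak a$. So all derivatives vanish at $0$, and $f(X(t))\equiv0$. ∎

The next lemma says that Lagrange multipliers at a zero with regular kernel come from algebraic identities.

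**Lemma 10.** *Let a finite pair be presented by $p$ and $\tau_i$, and let $(\pi,v)$ be a zero with regular kernel. Let $\xi$ be a column of vectors in $H$ and let $\tau\in\operatorname{span}(\tau_i)$. Suppose the function $2\langle pv,\xi\rangle+\langle\tau v,v\rangle$ has derivative $0$ in every direction at $(\pi,v)$. Then there are a matrix $a$ and rows $b_s$ over $B$, and vectors $w_s\in H$, with*
$$\xi=av+\sum_s b_s^*w_s,\qquad b_sp=0,\qquad a^*p+p^*a+\tau=0 .$$

*Proof.* Let $I$ be the row module of $p$ and let $K=\{e\in E:ev=0\}$. Thus $E/K\cong Ev$, and $K/I$ is regular. Varying $\eta$ and $Y$ gives
$$p^*\xi+\tau v=0,\qquad \xi^*(\partial_jp)v+v^*\partial_j(p^*)\xi+v^*(\partial_j\tau)v=0\ \text{ in }H^*\otimes H.\tag{4}$$
For the second equation, note that by (2) the flip multiplies this tensor by $\sigma_j$. So the permitted $Y_j$ suffice to test it.

Put $\zeta=\xi^*\otimes p\in H^*\otimes_BI$, summing over the rows, and put $N=(H/Ev)^*$. By (4) and Lemma 5, $\zeta$ vanishes in $N\otimes_BK$. Since $K/I$ is flat, it vanishes in $N\otimes_BI$.

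Right exactness of the tensor product gives $\zeta=(av)^*\otimes p$ for some matrix $a$. Applied to the presentation of $I$ by the rows of $p$, it also gives $\xi-av=\sum b_s^*w_s$ with $b_sp=0$.

The equations (4) depend on $\xi$ only through $\zeta$, so they hold with $av$ in place of $\xi$. For $h=a^*p+p^*a+\tau$, and using $pv=0$, they become
$$hv=0,\qquad v^*(\partial_jh)v=0 .$$
Thus $h\in E^*K\cap K^*E$. By Lemma 5, the image of $h$ in $(E/K)^*\otimes_BK$ vanishes, so $h\in K^*K$.

Since $T_{K/I}=0$, we get $h\in K^*I+I^*K$. So $h=a_1^*p+p^*a_1$ with $a_1v=0$. Replace $a$ by $a-a_1$. ∎

Points on a fixed Hilbert space form a complete metric space under
$$\operatorname{dist}(z,z')=\max_j\|\pi(y_j)-\pi'(y_j)\|+\|v-v'\|.$$
For points on possibly different spaces, say that $z_n\to z$ *in moments* if $h(z_n)\to h(z)$ for all matrices $h$. Since $B$ is archimedean, this convergence is unaffected by moving the $z_n$ through distances tending to $0$.

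Now let $p_t$ and finitely many symmetric $\tau_{i,t}$ depend polynomially on a real parameter $t$. Let $\mathcal R$ be the set of all matrices
$$a_t^*p_t+p_t^*a_t+\sum_i\lambda_i(t)\tau_{i,t},$$
with $a_t$ and $\lambda_i$ polynomial in $t$. Call the family *admissible* if:

- **(A1)** whenever a constant row $b$ has $bp_0=0$, we have $bp_t=t\,b'_tp_t$ for a polynomial row $b'_t$;
- **(A2)** whenever $h_t\in\mathcal R$ has $h_0=0$, we have $h_t\in t\mathcal R$.

Constant families are admissible. Define the residual of a point by
$$f_t(z)=\Big(\|p_tv\|^2+\sum_i\tau_{i,t}(z)^2\Big)^{1/2}.$$

**Proposition 11.** *In an admissible family, let $z$ be a zero with regular kernel of the pair at $t=0$. Let $t_n\to0$, and let $z_n\to z$ in moments. Then there is a constant $C$ such that, for all large $n$, the Hilbert space of $z_n$ carries a point $z_n'$ with*
$$f_{t_n}(z_n')=0,\qquad\operatorname{dist}(z_n,z_n')\le Cf_{t_n}(z_n).$$

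*Proof.* Write $f_n=f_{t_n}$, so that $f_n(z_n)\to0$. Suppose the claim fails. Along a subsequence there are $C_n\to\infty$ such that $\delta_n=C_nf_n(z_n)\to0$ and $f_n$ has no zero within distance $\delta_n$ of $z_n$.

Ekeland's principle [Ek], applied to the continuous nonnegative function $f_n$, gives points $u_n=(\pi_n,v_n)$ within $\delta_n$ of $z_n$ such that
$$f_n(u)\ge f_n(u_n)-C_n^{-1}\operatorname{dist}(u,u_n)\quad\text{for all }u .$$
Then $f_n(u_n)>0$, and $u_n\to z$ in moments. Put
$$\xi_n=p_{t_n}v_n/f_n(u_n),\qquad \lambda_{i,n}=\tau_{i,t_n}(u_n)/f_n(u_n).$$
At $u_n$, the function $f_n$ has the same directional derivatives as
$$\langle p_{t_n}v,\xi_n\rangle+\sum_i\lambda_{i,n}\langle\tau_{i,t_n}v,v\rangle .$$
By Lemma 9 and Ekeland's inequality, these derivatives tend to $0$ along any bounded sequence of directions.

Take a Hilbert space ultraproduct along a free ultrafilter. We get a point $(\pi,v)$ with the same moments as $z$, hence a zero with the same kernel. We also get limits $\xi$ and $\lambda$ with $\|\xi\|^2+|\lambda|^2=1$.

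Every direction at $(\pi,v)$ is represented by a bounded sequence of directions, because the $Y_j$ have finite rank. So Lemma 10 applies with $p=p_0$ and $\tau=2\sum\lambda_i\tau_{i,0}$, and gives $a$, $b_s$ and $w_s$.

Evaluate (A1) for $b_s$ at $u_n$, divide by $f_n(u_n)$, and pass to the limit. This gives $b_s\xi=0$, hence $\|\xi\|^2=\langle\xi,av\rangle$.

By (A2), $a^*p_t+p_t^*a+2\sum\lambda_i\tau_{i,t}$ lies in $t\mathcal R$. Its value at $u_n$, for $t=t_n$, is therefore $O(|t_n|f_n(u_n))$. Dividing and passing to the limit gives $\langle\xi,av\rangle+|\lambda|^2=0$. Thus $\|\xi\|^2+|\lambda|^2=0$, a contradiction. ∎

We apply this to the Rees degeneration of $M$ to $M/K\oplus K$.

**Proposition 12.** *Let $K\ne0$ be a f.g. submodule of a finite pair $(M,T)$. Suppose $(M,T)$ has a zero with kernel $K$, and $(K,T_K)$ has an injective zero. Then some zero of $(M,T)$ does not vanish on $K$.*

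*Proof.* Map f.g. free modules $E_1$ and $E_2$ onto $M$ and $K$ respectively, and let $I=\ker(E_1\oplus E_2\to M)$. Let the rows of $(F\ \ G)$ generate $I$, and let those of $F'$ generate $I\cap E_2$. Put
$$p_t=\begin{pmatrix}F&tG\\0&F'\end{pmatrix},\qquad D_t=\begin{pmatrix}1&0\\0&t\end{pmatrix}.$$
Then $p_1$ presents $M$, $p_0$ presents $M_0=M/K\oplus K$, and $p_1D_t=\operatorname{diag}(1,t)\,p_t$. The orthogonal sum of the two given zeros is a point $z=(\pi_1\oplus\pi_2,(v_1,v_2))$ that embeds $M_0$.

If $(b_1\ b_2)p_0=0$, then $b_1G\in I\cap E_2$, say $b_1G=b'F'$. So $(b_1\ b_2)p_t=t\,(0\ \ b')p_t$. This is (A1).

Let $\mathcal S$ be the space of symmetric matrices and $R\subseteq\mathcal S$ the preimage of $T$. Define
$$\mathcal R=\mathcal S[t]\cap D_t\,R[t,t^{-1}]\,D_t,\qquad\mathcal P=\{a_t^*p_t+p_t^*a_t\}\subseteq\mathcal R,$$
with $a_t$ polynomial. Clearly $\mathcal R$ satisfies (A2).

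An element of $\mathcal R$ has the form $\sum_{n\ge-2}t^nD_th^{(n)}D_t$ with $h^{(n)}\in R$. Here $h^{(-2)}$ is supported in block $(2,2)$, and $h^{(-1)}_{11}=0$. At $t=0$ the diagonal blocks of this element are $h^{(0)}_{11}$ and $h^{(-2)}_{22}$. The first vanishes at $v_1$, because $(v_1,0)$ is a zero of $(M,T)$. The second represents an element of $T_K$, so it vanishes at $v_2$. The off-diagonal blocks contribute nothing, by orthogonality. So at $t=0$ all of $\mathcal R$ vanishes at $z$.

We claim that $\mathcal R/\mathcal P$ is a f.g. $\mathbb R[t]$-module. Let $\mathcal M$ be the $B[t]$-module presented by $p_t$. By (A1), $t$ acts injectively on $\mathcal M$, and $\mathcal M/t\mathcal M=M_0$. So the kernel of $t$ on $\mathcal M^*\otimes_{B[t]}\mathcal M$ is a quotient of
$$\operatorname{Tor}_1^{B[t]}(\mathcal M^*,M_0)\cong\operatorname{Tor}^B_1(M_0^*,M_0),$$
which is finite-dimensional by Lemma 6.

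The symmetric part of this tensor product is $\mathcal S[t]/\mathcal P$. Hence $t^2$ has finite-dimensional kernel on $\mathcal R/\mathcal P$. Its image lies in the $\mathbb R[t]$-module generated by the matrices $D_t\tau D_t$, where $\tau$ runs through lifts of a basis of $T$. This proves the claim.

Choose $\tau_{i,t}\in\mathcal R$ generating $\mathcal R/\mathcal P$. The family $p_t,\tau_{i,t}$ is admissible, and $z$ is an injective zero at $t=0$. Apply Proposition 11 with $z_n=z$ and $t_n=1/n$. For some $t\neq0$ we get a zero $(\pi',(v_1',v_2'))$ of the pair at $t$, so close to $z$ that $v_2'\ne0$. Then $(\pi',(v_1',tv_2'))$ is a zero of $(M,T)$ that does not vanish on $K$. ∎

## 6. Proof of Theorem 3

**Step 1. We may assume that $B$ has a faithful representation.**

Let $\mathfrak n$ be the common kernel of all representations, and choose $\pi$ with kernel $\mathfrak n$. Apply Lemma 9 to $\pi\oplus\pi$ with off-diagonal $Y_j$. For $b\in\mathfrak n$ we get $\pi(\partial_j'b)\,Y\,\pi(\partial_j''b)=0$ for every rank-one operator $Y$. Hence
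$$\partial_j\mathfrak n\subseteq\mathfrak n\otimes B+B\otimes\mathfrak n .$$
So the $\partial_j$ descend to $B/\mathfrak n$, which is therefore smooth. Formula (3) with $K=\mathfrak n$ gives $\mathfrak n=\mathfrak n^2$.

By Albrecht's theorem [Al], every projective module over a semihereditary ring is a direct sum of f.g. modules. Write $\mathfrak n=\bigoplus P_\alpha$ accordingly. Then $\mathfrak nP_\alpha=P_\alpha$.

For $n\in M/J$, the f.g. module $P_\alpha n$ forms a real pair, and it has no nonzero map to a representation. It is zero by Lemma 4. Hence $\mathfrak nM\subseteq J$, and we may replace $B$ and $M$ by $B/\mathfrak n$ and $M/\mathfrak nM$.

From now on, by Lemma 4, every f.g. projective module embeds in a representation.

**Step 2. The common kernel $K$ of the zeros of any finite pair is f.g.**

By Proposition 7 we may factor out a f.g. submodule and assume that $K$ is regular. We show that then $K=0$.

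Present the pair by $p$ and $\tau_i$. Let $(\pi,v)$, on a space $H_1$, be a zero with kernel $K$. Let $\tilde K\subseteq E$ be the preimage of $K$, with maps $\rho$ and $\theta_j$ as in §3. Suppose $k\in\tilde K$ has nonzero class in $K$.

Choose a finite-dimensional $V\subseteq E$ such that every $\partial_j$ maps $k$ and the rows of $p$ into $B\otimes V$. The classes of $k$, the $\rho(e_i)$ and the $\theta_j(V)$ generate a f.g. projective submodule of $K$. Let $\psi$ embed it in a representation $H_2$.

Since $\theta_j$ kills $\tilde K$, there are finite-rank maps $Z_j:H_1\to H_2$ with $Z_j(ev)=\psi(\theta_je)$ for $e\in V$. On $H_1\oplus H_2$ take the direction
$$Y_j=Z_j+\sigma_jZ_j^*,\qquad\eta_i=\psi(\rho(e_i)).$$
Along the curve of Lemma 9, formula (3) shows that $pv$ has derivative $0$ and that $kv$ has derivative $\psi(k)\neq0$. Each $\langle\tau_iv,v\rangle$ has derivative $0$, because $H_1\perp H_2$.

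So the residual along the curve is $O(t^2)$. Apply Proposition 11 to the constant family and the points of the curve at $t=1/n$. It gives exact zeros at which $kv=t\psi(k)+O(t^2)\ne0$. This contradicts the definition of $K$.

**Step 3. Every real finite pair $(M,T)$ has an injective zero.**

Take $W$ from Proposition 8. We prove by induction on $\dim(K\cap W)$ that $(K,T_K)$ has an injective zero for every f.g. $K\subseteq M$. Write $K=K_0\oplus P$ as in that proposition.

First we show that $(K_0,T_{K_0})$ has an injective zero $\phi_0:K_0\to H_0$. We may assume $K_0\ne0$. By Lemma 4 and Step 2, the common kernel $K_1$ of its zeros is f.g., is the kernel of one zero, and is properly contained in $K_0$.

Since $K_0\subseteq B(K\cap W)$, we have $K_1\cap W\subsetneq K\cap W$. By induction $(K_1,T_{K_1})$ has an injective zero. Proposition 12 now forces $K_1=0$.

Next let $\psi$ embed $P$ in a representation. For each $f\in\operatorname{Hom}(P,H_0)$, the map
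$$\phi(k+u)=(\phi_0k+fu,\ \psi u)\qquad(k\in K_0,\ u\in P)$$
is injective. Each $\tau\in T_K$ has the form $\tau_0+\chi+\chi^*$, with $\tau_0\in S(K_0)$ and $\chi\in K_0^*\otimes_BP$. Its value at $\phi$ is
$$\tau_0(\phi_0)+2[\chi,f],\qquad\text{where }[k^*u,f]=\langle fu,\phi_0k\rangle .$$

This pairing is nondegenerate in $\chi$. To see this, realize $P$ as a summand of $B^n$, write $\chi=\sum k_i^*e_i$, and restrict the map $e_i\mapsto\phi_0k_i$ to $P$. The resulting value is $\sum\|\phi_0k_i\|^2$.

If $\chi=0$, then $\tau_0\in T_{K_0}$, so $\tau_0(\phi_0)=0$. Thus $\tau_0(\phi_0)$ is a linear function of $\chi$, and $\chi$ ranges over a finite-dimensional space. We can therefore choose $f$ so that $\phi$ is a zero of $(K,T_K)$.

**Step 4. Conclusion.**

Let $J$ and $m$ be as in the theorem. By Proposition 7, choose a f.g. $J'\subseteq J$ with $J/J'$ regular in $M/J'$.

The finite pair on $M/J'$ is real. Indeed, suppose $\sum m_i^*m_i$ lies in the image of $T$. Then $m_i\in J/J'$, because the pair on $M/J$ is real. By regularity the sum vanishes in $S(J/J')$, hence in $S(P)$ for some f.g. projective submodule $P$ containing the $m_i$. As $P$ embeds in a representation, all $m_i=0$.

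Step 3 gives an injective zero $z$ of this pair, and $z$ does not kill $m$.

Suppose finally that $B$ is RFD. The finite-dimensional representations are then jointly faithful on matrices over the $C^*$-completion of $B$. So a symmetric matrix that is nonnegative at all finite-dimensional points is nonnegative at $z$.

The moment functionals of finite-dimensional points form a convex cone. By the bipolar theorem and countable dimension, $z$ is the limit in moments of a sequence of finite-dimensional points. Proposition 11 corrects these to finite-dimensional zeros with the same limit. Eventually these zeros do not kill $m$. ∎

## 7. Proof of Theorem 1

Now $E=A^{1\times\ell}$. The rows vanishing on $Z$ form an $L$-real submodule containing $I$. This gives the "if" parts of (a) and (b).

We prove the converses together. If $B$ is RFD, restrict to finite-dimensional zeros throughout; this also proves the first assertion of (c).

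We may assume $N=E/J\neq0$. Form $S(N)$ over $A$. Choose $d$ so that the generators of $I$, the row $q$ and the matrix $h$ involve only words of length at most $d$ in the $y_j$, $x_j$ and $x_j^*$. Let $U\subseteq W\subseteq N$ be spanned by the classes $we_i$, for words $w$ of length at most $d$ and $d+1$ respectively. Let $S_0\subseteq S(N)$ be the finite-dimensional span of the squares of elements of $W$.

**A finite pair over $B$.** Let $M$ be the quotient of $B\otimes W$ by the relations $y_j\otimes u=1\otimes y_ju$ for $u\in U$. Let $T\subseteq S(M)$ be the image of $\ker(\operatorname{Sym}^2W\to S_0)$.

Each zero $\phi$ of $(M,T)$ defines a functional on $S_0$ by $\lambda_\phi(w^*w)=\|\phi w\|^2$. These functionals form a convex cone $\Lambda$. Let $D\subseteq S_0$ be its dual cone. It is closed and contains $w^*w$ for all $w\in W$.

**Every $s\in D$ is a sum of squares in $S(N)$.** Lift $s$ through $\operatorname{Sym}^2W$ to $\tilde s\in S(M)$. Adjoin a free generator $e$, and consider the finite pair
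$$\big(M\oplus Be,\ T+\mathbb R(\tilde s+e^*e)\big).$$
All its zeros kill $e$.

Fix $0\ne n\in N$. Map $M\oplus Be$ to $N\oplus N$ by the natural map on the first summand and by $e\mapsto(0,n)$. By Theorem 3, the quotient pair by the kernel of this map is not real. Hence in $S(N\oplus N)$ there is an identity
$$c\,(s\oplus n^*n)=\sum m_i^*m_i,\qquad c\in\mathbb R,\quad\text{not all }m_i=0 .$$
The pair $(N,0)$ is real. So projection to the second summand excludes $c<0$, and the two projections exclude $c=0$. Projection to the first summand now writes $s$ as a sum of squares.

**Separation.** Let $C\subseteq S_0$ be the convex cone generated by the elements $u^*Lu$, for $u\in U^\nu$. It is already generated by those with $u$ in a unit sphere of a complement of $\{u:Lu=0\}$. By $L$-reality, the convex hull of this compact generating set omits $0$. So $C$ is closed.

Again by $L$-reality, a sum of elements of $C\cup D$ vanishes only if each term does. Thus $C+D$ is a closed pointed cone.

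Choose a functional $\lambda$ that is strictly positive on $(C+D)\setminus\{0\}$. If $h$ has no representation as in (b), then its class lies outside $C+D$, and we can also arrange $\lambda(h)<0$.

The functional $\lambda$ is interior to the dual cone of $D$, which is $\overline\Lambda$. By convexity $\lambda\in\Lambda$, say $\lambda=\lambda_\phi$. The zero $\phi$ is injective on $W$, because $w^*w\in D\setminus\{0\}$ for $w\ne0$.

**Construction of a point.** Let $\Pi$ be the orthogonal projection onto $\phi(U)$. Define operators on $\phi(U)$ by $X_j\phi(u)=\Pi\phi(x_ju)$. Then $X_j^*\phi(u)=\Pi\phi(x_j^*u)$, and $L(X)\succeq0$ because $\lambda\geq0$ on $C$.

Compressing $X$ to a unit vector gives a real tuple $a$ with $L(a)\succeq0$. Let $X_j$ act on $\phi(U)^\perp$ as the scalar $a_j$. Together with the given action of $B$, this defines a representation $\pi$ of $A$ with $\pi(L)\succeq0$.

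Put $v_i=\phi(e_i)$. By induction, $\pi(w)v_i=\phi(we_i)$ for all words $w$ of length at most $d$. Hence $z=(\pi,v)$ lies in $Z$, $qv\ne0$ if $q\notin J$, and $h(z)=\lambda(h)$. This proves (a) and (b).

**The converse in (c).** Suppose $B$ is not RFD. If it has no nonzero finite-dimensional representation, then $I=0$ and $q=1$ give a counterexample.

Otherwise there is an element $h=b^*b-c$, with $c\in\mathbb R$, that is negative definite in every finite-dimensional representation but has $\langle hv,v\rangle>0$ somewhere. A direct sum of representations then contains a unit vector $v$ with $\langle hv,v\rangle=0$. Some skew operator of rank at most two sends $v$ to $hv$.

So $I=A(x_1-x_1^*-h)$ has a zero with $v\ne0$, and $1$ is not in its real radical. But every finite-dimensional zero has $\langle hv,v\rangle=0$, hence $v=0$. ∎

## 8. Neither hypothesis can be omitted

Consider, with the trivial involution, the two algebras
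$$B=\mathbb R[u,w]/(w^2-u^3+u^4)\qquad\text{and}\qquad B=\mathbb R[u,w]/(w^2-u^3-u).$$
The first is archimedean but singular. The second is smooth but not archimedean.

In both, a nontrivial sum of squares is nonzero, and $u\ge0$ at all real points. In neither is $u$ a sum of squares. In the first, that would put $u$ in the square of the maximal ideal of the origin. In the second, each squared term would have at most a simple pole at infinity, and so would be constant.

**Proposition 13.** *For both algebras, Theorem 1(a) fails with $g=\ell=1$ and $L=1$.*

*Proof.* Let $s=x_1-x_1^*$, $p=s+u$ and $I=Ap$. If $pv=0$, then $\langle uv,v\rangle=0$. Since $\pi(u)\succeq0$, this gives $uv=0$. We show that $u\notin I$ and that $I$ is real.

Grade $A$ by degree in the letters $s$ and $x_1+x_1^*$. A basis of $B$ containing $1$ gives a basis of words for $A$. Nonzero elements of $I$ have positive degree, so $u\notin I$.

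Write a nonzero element of $I+I^*$ as $ap+p^*a'$, with $n=\max(\deg a,\deg a')$ minimal. Its component of degree $n+1$ is $a_ns-sa_n'$.

If this component vanishes and $n\geq1$, then $a_n=sb$ and $a_n'=bs$ for some $b$. Replacing $(a,a')$ by $(a+p^*b,\ a'-bp)$ then lowers $n$, which is impossible. If it vanishes and $n=0$, then $a=a'\in\mathbb R$. So the element either lies in $\mathbb Ru$ or has its top component in $As+sA$.

Now let $\sum m_i^*m_i\in I+I^*$. Reducing modulo $I$, we may assume that no word of any $m_i$ ends in $s$. Suppose not all $m_i$ vanish, and let $d$ be their largest degree.

The component of degree $2d$ of $\sum m_i^*m_i$ is nonzero, because its diagonal middle coefficients are sums of squares in $B$, not all trivial. None of its words begins or ends in $s$. Hence $d=0$, and $\sum m_i^2$ is a nonzero multiple of $u$. This is impossible, so $I$ is real. ∎
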